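\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\ub}{\mathbf u}
\newcommand{\vb}{\mathbf v}
\newcommand{\cb}{\mathbf c}
\newcommand{\hb}{\mathbf h}
\newcommand{\wb}{\mathbf w}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Markov and Graver complexity of three-way tables]
{An exponential gap between the Markov and Graver complexities of three-way tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Toric ideals, Markov complexity, Graver complexity, Lawrence liftings, contingency tables}
\subjclass{13P10, 05E40, 15B36, 62R01, 90C10}

\begin{abstract}
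The $p\times q\times r$ tables with given line sums are the fibers of the $r$-th Lawrence lifting of the incidence matrix of $K_{p,q}$. We prove that the Graver complexity of this matrix is $((2+o(1))p)^{pq/2}$ as $p\to\infty$, uniformly in $q\ge p$. We then prove that, when $q/p$ is bounded, its Markov complexity is smaller by a factor exponential in $pq$.
\end{abstract}

\maketitle

\section{Introduction}

For an integer matrix $A$ with $n$ columns and $r\ge2$, the $r$-th \emph{Lawrence lifting} is the matrix
\[
A^{(r)}=\begin{pmatrix}A&&\\&\ddots&\\&&A\\ I_n&\cdots&I_n\end{pmatrix}
\]
with $r$ diagonal blocks. Its kernel consists of the sequences $(\ub_1,\dots,\ub_r)$ of vectors of $\Ker(A)$ with sum zero, and the \emph{type} of such a sequence counts its nonzero terms. The \emph{Markov complexity} $m(A)$ and the \emph{Graver complexity} $g(A)$ are the largest types that occur, for any $r$, in a minimal Markov basis and in the Graver basis of $A^{(r)}$, respectively. One always has $m(A)\le g(A)<\infty$, see \cite{SS}.

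Both invariants grew out of one example, the vertex-edge incidence matrix $A_{p,q}$ of the complete bipartite graph $K_{p,q}$, where $p\le q$. Its lifting $A_{p,q}^{(r)}$ computes the line sums of a $p\times q\times r$ table, so it defines the no-three-way interaction model of statistics and the three-way transportation problem. Aoki and Takemura \cite{AT} found that $m(A_{3,3})=5$. Santos and Sturmfels \cite{SS} gave a formula for the Graver complexity, by which $g(A_{3,3})=9$. Lower bounds on $g(A_{p,q})$ of the form $p^{O(q)}$ are proved in \cite{BO,KuT,FH}, and lower bounds on $m(A_{p,q})$ in \cite{HS,KOT}.

Upper bounds on Markov complexity are scarcer. Outside some special families, such as the $1\times3$ matrices of \cite{CTV}, one bounds $g(A)$ and uses $m(A)\le g(A)$. Onn, Thoma and Vladoiu \cite[Section 7]{OTV} obtain their general bound in this way. They ask how much better one can do for $m(A)$, particularly for $0/1$ matrices. Here we study this problem for three-way tables and prove that
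\[
\begin{array}{ll}
g(A_{p,q})=\big((2+o(1))\,p\big)^{pq/2}&\quad\text{for } p\le q,\ p\to\infty,\\[4pt]
m(A_{p,q})\le e^{-c\,pq}\,g(A_{p,q})&\quad\text{for } p\le q\le Cp,\ p\text{ large},
\end{array}
\]
where $C\ge1$ is arbitrary and $c>0$ depends only on $C$. These are Theorems~\ref{graver} and~\ref{markov}. We do not determine the best value of $c$, and the results say nothing about a fixed $p$.

The first formula says that the estimate by circuits and Hadamard's inequality, which goes back to \cite{SS}, is asymptotically exact. In Section~\ref{minors} we construct nearly orthogonal cycles from two finite affine planes. The use of designs to obtain large $0/1$ determinants is classical \cite{Ry}. In Section~\ref{secgraver} we turn these determinants into one long minimal relation, in the spirit of Alon and Vu \cite{AV}. The second formula rests on a restriction that applies to Markov bases only. We show in Section~\ref{sectight}, by linear programming duality, that $m(A_{p,q})$ is controlled by cycles whose two matchings are almost optimal for one common cost matrix. By Section~\ref{secmatch} such matchings cannot be spread evenly over the table, and this forces an exponential loss in Hadamard's inequality.

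\section{Preliminaries}

We write $\ub=\ub^+-\ub^-$, where $\ub^+,\ub^-\ge0$ have disjoint supports. By \cite{DS}, a set of vectors in the integer kernel of a matrix is a Markov basis if and only if the binomials $x^{\ub^+}-x^{\ub^-}$ generate the toric ideal. The Graver basis consists of the nonzero integer kernel vectors that are not a conformal sum, that is, a sum without cancellation, of two nonzero ones. Every integer kernel vector is a conformal sum of elements of the Graver basis. We refer to \cite{St} for this material.

\begin{Lemma}\label{mixed}
Let $\ub$ belong to a minimal Markov basis of $A^{(r)}$, and let $\vb\ge0$ be an integer vector with $A^{(r)}\vb=A^{(r)}\ub^+$. Then the support of $\vb$ does not meet the supports of both $\ub^+$ and $\ub^-$.
\end{Lemma}

\begin{proof}
Otherwise $x^{\ub^+}-x^{\vb}$ and $x^{\vb}-x^{\ub^-}$ are each a variable times an element of the toric ideal. This ideal is homogeneous, so their sum is not a minimal generator.
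\end{proof}

We view the edges of $K_{p,q}$ as the \emph{cells} $(a,j)$ of a $p\times q$ array. Then $\Ker(A_{p,q})$ consists of the arrays with zero row and column sums. The Graver basis of $A_{p,q}$ is the set of \emph{cycles}, by which we mean the arrays whose entries are alternately $1$ and $-1$ along a cycle of $K_{p,q}$ and zero elsewhere. For a cycle $\hb$, let $|\hb|$ be the number of rows that it meets. Both $\hb^+$ and $\hb^-$ are matchings with $|\hb|$ cells.

Throughout, $q\ge p$ and $p\to\infty$, asymptotic notation is uniform in $q$, and logarithms are natural. The number $\nu$ of cycles is at most $(pq)^{p+1}$, so $\log\nu=o(pq)$.

A zero-sum sequence is \emph{minimal} if no nonempty proper subsequence has sum zero. For our matrices the formula of Santos and Sturmfels reads as follows.

\begin{Proposition}[{\cite[Theorem 3]{SS}}]\label{SSformula}
$g(A_{p,q})$ is the largest length of a minimal zero-sum sequence of cycles.
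\end{Proposition}

We also need two arithmetic lemmas. The first is familiar from gcd algorithms, compare \cite{Sto}.

\begin{Lemma}\label{gcd}
There is a constant $c_0$ such that, for all integers $a$, $b$ and $h\ne0$, every set of at least $c_0\log^2(2|h|)$ consecutive integers contains a $c$ with $\gcd(h,b+ca)=\gcd(h,a,b)$.
\end{Lemma}

\begin{proof}
We may assume that $\gcd(h,a,b)=1$. Let $h'$ be the product of the primes that divide $h$ but not $a$, and let $a'$ be an inverse of $a$ modulo $h'$. We need $c+a'b$ to be coprime to $h'$. By Iwaniec's theorem \cite{Iw}, the gaps between integers coprime to $h'$ are $O(\log^2(2h'))$.
\end{proof}

A lattice $\Lambda\subseteq\ZZ^N$ is \emph{saturated} if $\ZZ^N/\Lambda$ is torsion free. Let $\det\Lambda\ge1$ be its covolume in its real span, and let $\|f\|_\Lambda$ be the norm of a linear form $f$ on that span. If $f(\Lambda)=e\ZZ$ with $e>0$, then
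\begin{equation}\label{covol}
\det(\Lambda\cap\Ker f)=\det\Lambda\cdot\|f\|_\Lambda/e,
\qquad\text{and hence}\qquad e\le\det\Lambda\cdot\|f\|_\Lambda .
\end{equation}

\begin{Lemma}\label{cut}
Let $H$ be a sufficiently large integer. Let $\Lambda\subseteq\ZZ^N$ be saturated of rank $\rho\ge1$, with $N\le H$ and $\det\Lambda\le e^H$. There are linear forms $f_1,\dots,f_\rho$ with integer coefficients in $[0,H^6]$ such that
\[
\Lambda\cap\Ker f_1\cap\dots\cap\Ker f_{\rho-1}=\ZZ\vb,\qquad \|\vb\|_2\ge\det\Lambda,
\]
and $f_\rho(\vb)$ is coprime to a coordinate of $\vb$ of largest absolute value.
\end{Lemma}

\begin{proof}
We lower the rank one step at a time, without decreasing the covolume. All lattices that arise are saturated. By \eqref{covol} their covolumes are at most $e^H H^{7H}\le e^{H^2}$, and all moduli used below are at most $e^{2H^2}$. So Lemma~\ref{gcd} applies to any $J$ consecutive integers, for some $J=O(H^4)$. Applying it to one coordinate after another gives:

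\smallskip
$(*)$ If $\vb$ has coprime coordinates and $0<|a|\le e^{2H^2}$, then $\gcd(a,f_0(\vb))=1$ for some form $f_0$ with integer coefficients in $[0,J]$.
\smallskip

Suppose that the current lattice $\Lambda$ has rank at least two. Some coordinate, say $x_1$, has $\|x_1\|_\Lambda\ge H^{-1/2}$. Write $\Lambda=\Lambda'\oplus\ZZ\vb$ with $\Lambda'=\Lambda\cap\Ker x_1$, put $a=x_1(\vb)\neq0$, and take $f_0$ from $(*)$. If $f_0$ vanishes on $\Lambda'$, add $c\,x_i$ to it, where $x_i$ does not vanish on $\Lambda'$ and $c\in[1,J]$ is chosen to keep $\gcd(a,f_0(\vb))=1$. Now $f_0(\Lambda')=h\ZZ$ with $h>0$. Choose $c'\in[3HJ,3HJ+J]$ with $\gcd(h,f_0(\vb)+c'a)=1$, and let $f=f_0+c'x_1$. Its coefficients are at most $H^6$, we have $f(\Lambda)=\ZZ$, and
\[
\|f\|_\Lambda\ge 3J\sqrt H-2J\sqrt H\ge1 .
\]
By \eqref{covol}, $\det(\Lambda\cap\Ker f)\ge\det\Lambda$. When the rank has dropped to one, $(*)$ provides $f_\rho$.
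\end{proof}

\section{A family of matrices with large minors}\label{minors}

Let $s$ be a prime. Identify the field $F$ of order $s^2$ with $\FF_s^2$. For $\lambda=(\alpha,\beta)\in F$, let $P_\lambda$ be the $s\times s$ permutation matrix of $x\mapsto\alpha x+\beta$ if $\alpha\ne0$, and the zero matrix if $\alpha=0$. Fix distinct elements $\xi_1,\dots,\xi_\gamma\in F$. Let $D$ be the $0/1$ matrix of size $s^4\times\gamma s^2$ whose row indexed by $(u,v)\in F^2$ lists the entries of
\[
P_{u\xi_1+v},\ P_{u\xi_2+v},\ \dots,\ P_{u\xi_\gamma+v}.
\]
The indices $u\xi_i+v$ are all distinct or all equal. So in a nonzero row of $D$ at most $s$ of these $\gamma$ matrices vanish.

\begin{Lemma}\label{design}
Let $s\to\infty$ and $\gamma/s^2\to1$, and put $n=\gamma(s-1)^2$. Then $D$ has an $n\times n$ submatrix $D_0$ with $|\det D_0|\ge s^{3n/2}e^{-o(n)}$.
\end{Lemma}

\begin{proof}
Let $M=(M_1,\dots,M_\gamma)$ consist of real $s\times s$ matrices with zero row and column sums. Such $M$ form a space of dimension $n$. Put $\varphi_i(\lambda)=\langle P_\lambda,M_i\rangle$. Each position lies in $s-1$ of the permutations. Two distinct positions lie in exactly one if they share neither a row nor a column, and in none otherwise. Since $\sum_{x'\ne x,\,y'\ne y}M_i(x',y')=M_i(x,y)$, we get
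\[
\sum_\lambda\varphi_i(\lambda)=0,\qquad \sum_\lambda\varphi_i(\lambda)^2=s\|M_i\|_2^2 .
\]
For $i\ne i'$ the map $(u,v)\mapsto(u\xi_i+v,u\xi_{i'}+v)$ is a bijection of $F^2$. Therefore
\[
\|DM\|_2^2=\sum_{u,v}\Big(\sum_i\varphi_i(u\xi_i+v)\Big)^2=s^3\|M\|_2^2 .
\]
So $D^TD$ has at least $n$ eigenvalues $\ge s^3$. By the Cauchy--Binet formula, the squares of the $n\times n$ minors of $D$ add up to at least $s^{3n}$. As $n/s^4\to1$, the number of these minors is at most $\binom{s^4}{n}^2=e^{o(n)}$.
\end{proof}

\section{Graver complexity of three-way tables}\label{secgraver}

Put $R=\lceil p^{0.9}\rceil$, and reserve $R$ rows and $R$ columns of the array. The cells outside them are the \emph{main cells}. We attach a real unknown $x_y$ to each main cell $y$. A nontrivial homogeneous linear equation in these unknowns is \emph{admissible} if its support is a union of at most $R$ vertex-disjoint paths of $K_{p,q}$, and its coefficients are alternately $1$ and $-1$ along each path. For example, any equation with coefficients $\pm1$ on at most $R$ cells in distinct rows and columns is admissible.

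\begin{Lemma}\label{ratio}
Consider a system of admissible equations, two main cells $y\ne y'$, and coprime nonzero integers $a,b$. Suppose that every solution satisfies $bx_{y'}=ax_y$, and that some solution has $x_y\ne0$. Then $g(A_{p,q})\ge|a|$.
\end{Lemma}

\begin{proof}
Let $\pi$ restrict the elements of $\Ker_\RR(A_{p,q})$ to the main cells. The coefficient vector of an admissible equation is the image of a cycle under $\pi$. Indeed, direct the positive cells from row to column and the negative cells from column to row. The paths become directed paths. Join the end of each to the start of the next, cyclically, through at most one new reserved row and one new reserved column.

The kernel of $\pi$ is spanned by the cycles that contain no main cell. Hence the preimage $W$ of the span of the coefficient vectors has a basis $\mathcal B$ consisting of cycles. Let $\hb,\hb'$ be cycles that $\pi$ maps to the unit vectors at $y,y'$. By hypothesis $\hb\notin W$ and $b\hb'-a\hb\in W$. So $\mathcal B\cup\{\hb,\hb'\}$ satisfies a unique linear relation up to scaling. In its primitive integer form, the coefficient of $\hb$ is a nonzero multiple of $a$. After changing the signs of some cycles, this relation is a minimal zero-sum sequence, and Proposition~\ref{SSformula} applies.
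\end{proof}

\begin{Theorem}\label{graver}
As $p\to\infty$, uniformly in $q\ge p$,
\[
g(A_{p,q})=(2p)^{pq/2}\,e^{o(pq)} .
\]
\end{Theorem}

\begin{proof}
The multiplicity vector of a minimal zero-sum sequence of cycles lies in the cone of nonnegative relations among the $\nu$ cycles. It is a nonnegative combination of at most $\nu$ primitive generators of extreme rays, and by minimality the coefficients are at most $1$. Each generator has at most $pq+1$ nonzero entries. A cycle has Euclidean norm at most $\sqrt{2p}$, so Cramer's rule and Hadamard's inequality bound these entries by $(2p)^{pq/2}$. Thus $g(A_{p,q})\le\nu(pq+1)(2p)^{pq/2}$.

For the lower bound we build a system to which Lemma~\ref{ratio} applies.

\medskip
\noindent\textbf{Step 1: the layout.}
Let $t=\lceil\log^2p\rceil$, let $s$ be the least prime with $s^3\ge2p$, and let $\ell$ be the largest even integer with $(t+1)\ell s\le p-R$. Put
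\[
t'=\Big\lfloor\frac{q-R}{\ell s}\Big\rfloor\ge t+1,\qquad \gamma=(t-1)(2\ell-1),\qquad K=\frac\ell2-t+1 .
\]
Then $\gamma\le2p/s\le s^2$, and $\gamma/s^2\to1$ by the prime number theorem. Take $D$, $n$ and $D_0$ as in Section~\ref{minors}.

Among the main cells choose a $(t+1)\times t'$ array of \emph{blocks} of size $\ell s\times\ell s$. For $0\le d<t'$, the $d$-th \emph{diagonal} consists of the blocks $B_i$ in the positions $(i,\,i+d\bmod t')$, where $0\le i\le t$. The blocks of a diagonal share no row and no column. We perform Steps 2 and 3 identically on every diagonal.

Each block is an $\ell\times\ell$ array of \emph{tiles} of size $s\times s$. For $0\le e<\ell/2$, the tiles $(z,z+2e)$ and $(z,z+2e+1)$, with $z\in\ZZ/\ell\ZZ$, form a Hamilton cycle of $K_{\ell,\ell}$. Give the two kinds of tiles the signs $+$ and $-$, and delete one tile. We call the result a \emph{strip}. A block contains $\ell/2$ disjoint strips. If we fill each tile of a strip with a permutation matrix times the sign of the tile, we obtain $s$ disjoint alternating paths. Replacing one of these matrices by zero adds at most $s$ paths.

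\medskip
\noindent\textbf{Step 2: a lattice of large covolume.}
For $1\le c\le K+t-1$ and $1\le i\le t-1$, choose distinct strips $Q_{c,i}$ with $Q_{c,i}\subseteq B_{(c+i)\bmod t}$. This uses at most $K+t-1=\ell/2$ strips of each block. For fixed $c$, the strips $Q_{c,1},\dots,Q_{c,t-1}$ contain $\gamma$ tiles. Taking the strips in this order, we identify their cells, tile by tile, with the columns of $D$. Let $N_{c,i}\subseteq Q_{c,i}$ be the set of cells that correspond to columns of $D_0$. Its size $n_i$ does not depend on $c$, and $\sum_in_i=n$. We impose $x_y=0$ on all the other cells of these strips.

For $1\le c\le K$, the set $\bigcup_iN_{c+t-i,\,i}$ has $n$ cells. It lies in the block $B_{c\bmod t}$, which contains none of the strips $Q_{c,i}$. Match its cells with the $n$ rows of $D$ that meet $D_0$. For a cell $y$ matched with the row $(u,v)$, impose
\[
x_y=\sum_{z\in Q_{c,1}\cup\dots\cup Q_{c,t-1}}\pm D_{(u,v),z}\,x_z ,
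\]
where each sign is that of the tile of $z$. The support of this equation consists of at most $s(t-1+s)+1\le R$ disjoint alternating paths, so the equation is admissible.

Let $X_c$ be the union of the sets $N_{c',i}$ with $c\le c'<c+t-i$. All the sets $X_c$ have the same size $\rho\le tn=O(p^{4/3}\log^2p)$. We pass from $X_c$ to $X_{c+1}$ by replacing $\bigcup_iN_{c,i}$ with $\bigcup_iN_{c+t-i,\,i}$. Thus the unknowns on $X_1$ are free, and those on $X_{c+1}$ are obtained from those on $X_c$ by a matrix with entries $0,\pm1$ and determinant $\pm\det D_0$. Let $T$ be the product of these $K$ matrices. The restrictions of the solutions to $X_1\cup X_{K+1}$ form the real span of the saturated lattice
\[
\Lambda=\{(z,Tz):z\in\ZZ^\rho\}\subseteq\ZZ^{2\rho}.
\]
Since $\det\Lambda=\det(I+T^TT)^{1/2}$ and $\rho K=O(p^2)$, we have
\[
|\det D_0|^K\le\det\Lambda\le(2\rho^{K+1})^\rho\le e^{p^3}.
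\]

\medskip
\noindent\textbf{Step 3: cutting the lattice down to a line.}
Apply Lemma~\ref{cut} with $H=p^3$. We get forms $f_1,\dots,f_\rho$, a vector $\vb$, and a coordinate $a$ of $\vb$ that is coprime to $b=f_\rho(\vb)$ and satisfies
\begin{equation}\label{big}
|a|\ge|\det D_0|^K/\sqrt{2\rho}.
\end{equation}
In particular $b\neq0$. We evaluate these forms in the block $B_t$, which is still unused.

First copy the $2\rho$ unknowns on $X_1\cup X_{K+1}$ to new unknowns. Divide the copies into $O(\rho/R)$ groups of at most $R-2$. Then compute each $f_i$ by Horner's rule from the binary digits of its coefficients. This starts with an unknown $z=0$ and uses two kinds of steps, each introducing new unknowns:
\[
z'=z+(\text{a sum of distinct copies from one group}),\qquad\text{or}\qquad z'=z,\ \ z''=z+z' .
\]
Altogether there are $O(\rho^2R^{-1}\log p)=O(p^{1.8})$ new unknowns.

Assign them to distinct cells of $B_t$ in the order of their creation. We require that unknowns occurring in a common equation lie in distinct rows and columns. We require the same of the cell $y$ that holds $f_\rho$ and the cell $y'$ that holds the copy of the coordinate where $\vb$ equals $a$. Each unknown has to avoid the rows and columns of at most $3R$ earlier ones. This leaves at least $(\ell s-3R)^2\ge p^2/\log^5p$ cells, so the assignment is possible, and all the new equations are admissible.

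Finally set the unknowns holding $f_1,\dots,f_{\rho-1}$ equal to zero. The pairs $(x_y,x_{y'})$ that occur in solutions are now exactly the real multiples of $(b,a)$.

\medskip
\noindent\textbf{Step 4: joining the diagonals.}
Let $y_d,y'_d$ be the cells $y,y'$ of the $d$-th diagonal. For $0\le d<t'-1$ impose $x_{y_{d+1}}=x_{y'_d}$. These two cells lie in different rows and columns, so the equation is admissible. Every solution satisfies $b^{t'}x_{y'_{t'-1}}=a^{t'}x_{y_0}$, and $x_{y_0}$ can take any value. Lemma~\ref{ratio}, inequality \eqref{big} and Lemma~\ref{design} give
\[
\log g(A_{p,q})\ge t'\log|a|\ge t'Kn\Big(\tfrac12\log(2p)-o(1)\Big).
\]
By the choice of the parameters,
\[
t'Kn=\big(1+O(1/t)\big)(t\ell s)(t'\ell s)=\big(1+O(1/t)\big)pq .
\]
Since $(\log p)/t\to0$, the lower bound follows.
\end{proof}

\section{Markov bases and tight cycles}\label{sectight}

Let $\wb\in\RR^{p\times q}$. We call a cycle $\hb$ \emph{tight for $\wb$} if $\wb\cdot\hb>0$ and
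\[
\wb\cdot\hb'\le(p+1)^{|\hb'|-|\hb|}\;\wb\cdot\hb\qquad\text{for every cycle $\hb'$ with }(\hb')^+\le\hb^+ .
\]
Thus exchanging $\hb^+$ for $\hb^-$ lowers the cost $\wb$ much more than any shorter exchange starting from $\hb^+$. Let $\Delta_{p,q}$ be the largest absolute value of a maximal minor of a matrix whose rows are linearly independent cycles, all tight for the same $\wb$. The maximum is taken over all $\wb$ as well.

\begin{Theorem}\label{reduction}
Let $L=(p+1)^p$. Every element $\ub$ of a minimal Markov basis of $A_{p,q}^{(r)}$ has type at most $4\nu^2L\Delta_{p,q}$ and degree $\|\ub^+\|_1\le4p\nu^2L\Delta_{p,q}$.
\end{Theorem}

\begin{proof}
Write each $\ub_i$ as a conformal sum of cycles. Let $\mathcal C$ be the set of cycles that occur, and let $z_\cb$ be the total number of occurrences of $\cb$. Then $\sum z_\cb\cb=0$. Let $z_0=z_{\cb_0}$ be the largest multiplicity. The type is at most $\nu z_0$ and the degree is at most $p\nu z_0$, so it suffices to show that $z_0<4\nu L\Delta_{p,q}$.

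Introduce a variable $y_{\cb,\hb}\ge0$ for each $\cb\in\mathcal C$ and each cycle $\hb$ with $\hb^+\le\cb^+$. Consider the linear program
\[
\text{minimize}\quad\sum_{\cb,\hb}\frac{(p+1)^{|\hb|}}{z_\cb}\,y_{\cb,\hb}
\qquad\text{subject to}\quad\sum_{\cb,\hb}y_{\cb,\hb}\,\hb=-\cb_0 .
\]
Setting $y_{\cb,\cb}=z_\cb/z_0$ for $\cb\ne\cb_0$, and all other variables to zero, gives a feasible point of value at most $\nu L/z_0$. Hence an optimal vertex $y$ exists, and it satisfies
\begin{equation}\label{usage}
\sum_\hb y_{\cb,\hb}\le\nu L\,z_\cb/z_0\qquad\text{for all }\cb\in\mathcal C .
\end{equation}
By duality there is a $\wb$ with $\wb\cdot\hb\le(p+1)^{|\hb|}/z_\cb$ for all pairs $(\cb,\hb)$, with equality when $y_{\cb,\hb}>0$. So the cycles $\hb$ belonging to the positive variables are tight for $\wb$. They are linearly independent because $y$ is a vertex. By Cramer's rule, $\Delta y$ is integral for some integer $\Delta$ with $1\le\Delta\le\Delta_{p,q}$.

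Suppose that $z_0\ge4\nu L\Delta$. For each pair $(\cb,\hb)$, put the label $\hb$ on $\Delta y_{\cb,\hb}$ occurrences of $\cb$. Put the label $\cb_0$ on $\Delta$ further occurrences of $\cb_0$. By \eqref{usage} at most $z_\cb/2$ labels go to $\cb$. So we can do this with at most one label on each occurrence, and some occurrence of $\cb_0$ stays unlabelled.

Obtain $\vb_i$ from $\ub_i^+$ by subtracting the labels of the occurrences in $\ub_i$. Then $\vb_i$ is a sum of nonnegative arrays, namely $\cb^+$ for each unlabelled occurrence and $\cb^+-\hb$ for each labelled one. The labels are cycles with sum zero, so $A_{p,q}^{(r)}\vb=A_{p,q}^{(r)}\ub^+$. An unlabelled occurrence shows that the support of $\vb$ meets that of $\ub^+$. An occurrence of $\cb_0$ labelled $\cb_0$ contributes $\cb_0^-$, so the support of $\vb$ also meets that of $\ub^-$. This contradicts Lemma~\ref{mixed}.
\end{proof}

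We regard a matching as an injection $\mu$ from a set of rows to the columns. A \emph{slack function} for $\mu$ is a function
\[
S(a,j)=w_{aj}-\alpha_a-\beta_j ,
\]
defined on the rows and columns of $\mu$, such that $S(a,\mu a)=0$ for all $a$. An ordered pair of rows $(a,b)$ is \emph{good} if
\[
S(a,\mu b)\ge0\qquad\text{and}\qquad S(a,\mu b)+S(b,\mu a)>0 .
\]

\begin{Lemma}\label{slack}
If $\hb$ is tight for $\wb$, then each of the matchings $\hb^+$ and $\hb^-$ has a slack function for which all but at most $3p$ ordered pairs of its rows are good.
\end{Lemma}

\begin{proof}
Let $k=|\hb|$ and $\Gamma=\wb\cdot\hb>0$. Write $\hb^+=\{(a_i,j_i)\}$ and $\hb^-=\{(a_i,j_{i+1})\}$, where $i\in\ZZ/k\ZZ$. In the complete digraph on $\ZZ/k\ZZ$, give the arc $i\to i'$ the length $w_{a_ij_{i'}}-w_{a_ij_i}$. Its simple directed cycles correspond to the cycles $\hb'$ with $(\hb')^+\le\hb^+$, and their lengths are $-\wb\cdot\hb'$. The arcs $i\to i+1$ form the \emph{rim}, of length $-\Gamma$. The other arcs are \emph{chords}. By tightness, a simple directed cycle has length at least $-\Gamma$ if it has $k$ vertices, and at least $-\Gamma/(p+1)$ otherwise.

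Hence a permutation of $\ZZ/k\ZZ$ has total length at least $-\Gamma$, and strictly more unless it is a $k$-cycle. So $\hb^-$ is a cheapest matching on its rows and columns, and exchanging two of its columns makes it strictly more expensive. An optimal dual solution of this assignment problem is a slack function for which all pairs of distinct rows are good.

Now take a simple directed cycle of length $\lambda$ that consists of chords. Close each of its chords $i\to i'$ by the rim path from $i'$ to $i$. This gives at most $k$ directed cycles, each with fewer than $k$ vertices. The closing paths together cover the rim some number $e\ge1$ of times. Thus $\lambda-e\Gamma\ge-k\Gamma/(p+1)$, and so $\lambda>0$. It follows that $\hb^+$ is the unique cheapest matching on its rows and columns among those that avoid the cells of $\hb^-$. An optimal dual solution of this problem is a slack function for which $(a_i,a_{i'})$ is good unless $i'\in\{i-1,i,i+1\}$.
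\end{proof}

\section{The distribution of optimal matchings}\label{secmatch}

The next theorem says that the almost optimal matchings of one cost matrix cannot cover the cells evenly. The entries of $\wb$ may have very different sizes, so the proof works with their order and not with their averages.

\begin{Theorem}\label{matchings}
For every $C\ge1$ there is an $\varepsilon>0$ with the following property. Let $p\le q\le Cp$ and $\wb\in\RR^{p\times q}$. Let $\mu$ be a random matching of all $p$ rows, equipped with a slack function $S$. Let $a,b$ be uniform rows, independent of each other and of $(\mu,S)$. Then at least one of the following fails.
\begin{enumerate}
\item[(i)] The law of the cell $(a,\mu a)$ is within total variation distance $\varepsilon$ of the uniform law.
\item[(ii)] The pair $(a,b)$ is good with probability at least $1-\varepsilon$.
\end{enumerate}
\end{Theorem}

\begin{proof}
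Suppose that there is a sequence of examples satisfying (i) and (ii) with $\varepsilon\to0$. An event is \emph{negligible} if its probability tends to zero along the sequence. Unless stated otherwise, random rows and columns are uniform and independent of everything else. Put $d(a,b)=S(a,\mu b)$.

\medskip
\noindent\textbf{Step 1: almost all triples of rows are cyclically oriented.}
Given rows $a,b$, let $\varphi(j)=w_{aj}-w_{bj}$ and
\[
F_{ab}(j)=\frac{\#\{k:\varphi(k)<\varphi(j)\}+\#\{k:\varphi(k)\le\varphi(j)\}}q\in[0,2].
\]
If $(a,b)$ is good, then $\varphi(\mu b)-\varphi(\mu a)=d(a,b)+d(b,a)>0$. In that case the proportion of columns $j$ with $\varphi(\mu a)\le\varphi(j)\le\varphi(\mu b)$ is at most $F_{ab}(\mu b)-F_{ab}(\mu a)$. By (i), the laws of $(a,b,\mu a)$ and $(a,b,\mu b)$ are both within $\varepsilon$ of uniform, so the mean of this difference tends to zero. For a third random row $c$, the column $\mu c$ takes each value with probability at most $C/q$, given $\mu,a,b$. Hence the event $\varphi(\mu a)\le\varphi(\mu c)\le\varphi(\mu b)$ is negligible.

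Call $(a,b,c)$ \emph{positive} if $d(a,c)>d(a,b)+d(b,c)$. This is equivalent to $\varphi(\mu c)>\varphi(\mu b)$. Likewise $(b,a,c)$ is positive if and only if $\varphi(\mu c)<\varphi(\mu a)$. Call three rows \emph{regular} if, for each ordering $a,b,c$ of them, the pair $(a,b)$ is good and one of $(a,b,c)$, $(b,a,c)$ is positive. We have shown that three random rows are regular outside a negligible event.

For regular rows, exactly one of $(a,b,c)$ and $(b,a,c)$ is positive, and at most one of $(a,b,c)$ and $(a,c,b)$ is. So the positive orderings are the three cyclic rotations of one ordering. In particular $d(a,b)\ne d(a,c)$, and
\begin{equation}\label{cyclic}
(a,b,c)\text{ is positive}\iff d(a,b)<d(a,c).
\end{equation}
We use two consequences, valid for four rows any three of which are regular:
\begin{align}
d(a,b_1)<d(a,b_2)<d(a,b_3)&\ \Longrightarrow\ d(b_2,b_3)<d(b_2,b_1),\label{reverse}\\
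d(a,b_1)<d(a,b_2)<d(a,b_3)&\ \Longrightarrow\ (b_1,b_2,b_3)\text{ is positive}.\label{parity}
\end{align}
Indeed, $(b_2,a,b_1)$ and $(b_2,b_3,a)$ are positive by rotation, which gives $d(b_2,b_3)<d(b_2,a)<d(b_2,b_1)$. Then $(b_2,b_3,b_1)$ is positive by \eqref{cyclic}.

\medskip
\noindent\textbf{Step 2: two rows rarely order many columns alike.}
Let $J$ be the image of $\mu$. Two rows $a,a'$ \emph{agree} on a tuple in $J^\kappa$ if $S(a,k)-S(a,k')$ and $S(a',k)-S(a',k')$ have the same sign for all entries $k,k'$ of the tuple. Put
\[
\delta=\frac1{8C^2},\qquad\kappa=\lceil12/\delta^2\rceil .
\]
Call a tuple in $J^\kappa$ \emph{separating for $\mu$} if at most $\delta^2p^2/2$ ordered pairs of rows agree on it.

Take random rows $a,a',b_1,\dots,b_\kappa$, and suppose that any three are regular. If $a$ and $a'$ agree on $(\mu b_1,\dots,\mu b_\kappa)$, then by \eqref{reverse} the number $d(a,a')$ is smaller than all the $d(a,b_i)$ or larger than all of them. By symmetry this has probability at most $2/(\kappa+1)$. So agreement eventually has probability at most $3/\kappa$. By Markov's inequality, $(\mu b_1,\dots,\mu b_\kappa)$ is separating with probability at least $1/2$. Therefore $\kappa$ random columns lie in $J$ and form a separating tuple with probability at least $C^{-\kappa}/2$.

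\medskip
\noindent\textbf{Step 3: the common columns of two matchings.}
Let $(\mu',S')$ be an independent copy of $(\mu,S)$, with image $J'$ and $S'(a,j)=w_{aj}-\alpha'_a-\beta'_j$. For $j\in J\cap J'$ put
\[
a_j=(\mu')^{-1}(j),\qquad c_j=\mu^{-1}(j),\qquad\theta(j)=\beta'_j-\beta_j .
\]
Take three random columns. We claim that outside a negligible event, if they all lie in $J\cap J'$, then
\begin{equation}\label{common}
S(a_j,k)-S(a_j,k')\ \text{ has the sign of }\ \theta(k)-\theta(k')
\end{equation}
for all $j,k,k'$ among the three.

By (i), for a random column $j$ and any set $Z$ of cells,
\[
\Pr\big(j\in J',\ (a_j,j)\in Z\big)\le\frac{|Z|}{pq}+\varepsilon .
\]
We apply this with $(\mu,S)$ and the other two columns fixed. It allows us to replace $a_j$ by an independent random row, at a cost $\varepsilon$. Conditionally on the three columns lying in $J$, their preimages under $\mu$ are independent random rows. So by Step 1 we may assume, for each $j$, that any three of the four rows formed by $a_j$ and the three $c_k$ are regular for $\mu$. By symmetry we may assume the same for $\mu'$, with the letters $a$ and $c$ exchanged.

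Let $j,k$ be two of the columns, and put $\psi(b)=w_{bk}-w_{bj}$. Since $S(c_j,k)\ge0$ and $S'(a_j,k)\ge0$, we have
\[
\psi(c_j)\ge\beta_k-\beta_j,\qquad\psi(a_j)\ge\beta'_k-\beta'_j .
\]
If $S(a_j,k)<S(a_j,j)$, then $\psi(a_j)<\beta_k-\beta_j$, and so $\theta(k)<\theta(j)$. Otherwise $S(a_j,k)>S(a_j,j)$. Then $(a_j,c_j,c_k)$ is positive for $\mu$, which says that $\psi(a_j)>\psi(c_j)$. In the same way, $S'(c_j,k)>S'(c_j,j)$ would give $\psi(c_j)>\psi(a_j)$. Hence $S'(c_j,k)<S'(c_j,j)$, that is, $\psi(c_j)<\beta'_k-\beta'_j$, and so $\theta(k)>\theta(j)$. This proves \eqref{common} when $k'=j$.

Now name the three columns so that $\theta(k_1)<\theta(k_2)<\theta(k_3)$. By the case just proved, the row $a_{k_2}$ orders them as $k_1,k_2,k_3$. So $(c_{k_1},c_{k_2},c_{k_3})$ is positive by \eqref{parity}. The row $a_{k_1}$ puts $k_1$ first and the row $a_{k_3}$ puts $k_3$ last. By \eqref{parity} both must also use the order $k_1,k_2,k_3$. This proves the claim.

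\medskip
\noindent\textbf{Step 4: the contradiction.}
By Step 2 and the Cauchy--Schwarz inequality, $\kappa$ random columns form a tuple that is separating for both $\mu$ and $\mu'$ with probability at least $C^{-2\kappa}/4$. The event that they lie in $J\cap J'$ while $|J\cap J'|<\delta q$ has probability at most $\delta^\kappa\le C^{-2\kappa}/8$. So with probability at least $C^{-2\kappa}/8$ the tuple lies in $J\cap J'$, it is separating for $\mu$, and $|J\cap J'|\ge\delta q$.

On this event there are at least $\delta^2q^2/2$ pairs $(j,j')$ of columns in $J\cap J'$ for which $a_j$ and $a_{j'}$ do not agree on the tuple. Thus two further random columns form such a pair with total probability at least $\delta^2C^{-2\kappa}/16$, a positive constant. By \eqref{common} this event is negligible, a contradiction.
\end{proof}

\section{Markov complexity of three-way tables}

It remains to convert Theorem~\ref{matchings} into a bound on determinants.

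\begin{Proposition}\label{loss}
For every $C\ge1$ there is a $c_1>0$ such that
\[
\Delta_{p,q}\le(2p+1)^{pq/2}e^{-c_1pq}
\]
whenever $p\le q\le Cp$ and $p$ is sufficiently large.
\end{Proposition}

\begin{proof}
Let the rows of $M$ be linearly independent cycles, all tight for $\wb$. There are at most $pq$ of them. Let $e_y$ be the number of these cycles that contain the cell $y$, and put
\[
x_y=\frac{e_y+1}{2p+1},\qquad\eta=\frac1{pq}\sum_y|x_y-1| .
\]
As $\sum_ye_y\le2p\cdot pq$, we have $\sum_yx_y\le pq$. By the Cauchy--Binet formula and Hadamard's inequality, the square of a maximal minor of $M$ is at most
\[
\det(MM^T)\le\det(I+M^TM)\le(2p+1)^{pq}\prod_yx_y .
\]
From $\log x\le2(\sqrt x-1)=(x-1)-(\sqrt x-1)^2$, the Cauchy--Schwarz inequality and $\sum_y(\sqrt{x_y}+1)^2\le4pq$, we obtain
\[
\sum_y\log x_y\le-\sum_y(\sqrt{x_y}-1)^2\le-\eta^2pq/4 .
\]
So it suffices to bound $\eta$ from below.

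List the matchings $\hb^+$ and $\hb^-$ for all rows $\hb$ of $M$, with the slack functions of Lemma~\ref{slack}. Add empty matchings until the list has $2pq$ members. Extend each member arbitrarily to a matching of all $p$ rows, and extend its slack function so that it vanishes on the new cells of the matching. Let $\mu$ be a uniformly chosen member of the list.

The cell $(a,\mu a)$ equals $y$ with probability at least $e_y/(2p^2q)$. The distance of its law from the uniform law is therefore at most
\[
\sum_y\Big|\frac1{pq}-\frac{e_y}{2p^2q}\Big|=\frac{2p+1}{2p}\,\eta\le2\eta .
\]
The probability that $a$ was unmatched before the extension is $1-\sum_ye_y/(2p^2q)$, which is also at most $2\eta$. Hence a random pair of rows fails to be good with probability at most $4\eta+3/p$. Theorem~\ref{matchings} gives $4\eta+3/p>\varepsilon$, so $\eta\ge\varepsilon/5$ for large $p$. We may take $c_1=\varepsilon^2/200$.
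\end{proof}

\begin{Theorem}\label{markov}
For every $C\ge1$ there is a $c>0$ such that, if $p\le q\le Cp$ and $p$ is sufficiently large, then
\[
m(A_{p,q})\le e^{-cpq}\,(2p)^{pq/2}\qquad\text{and}\qquad m(A_{p,q})\le e^{-cpq}\,g(A_{p,q}).
\]
For every $r$, the same bounds hold for the degrees of the minimal generators of the toric ideal of $A_{p,q}^{(r)}$.
\end{Theorem}

\begin{proof}
We have $4p\nu^2L=e^{o(pq)}$ and $(2p+1)^{pq/2}=(2p)^{pq/2}e^{o(pq)}$. By Theorem~\ref{reduction} and Proposition~\ref{loss}, the types and degrees in question are at most $(2p)^{pq/2}e^{-c_1pq+o(pq)}$. Together with Theorem~\ref{graver}, this gives both bounds with $c=c_1/2$.
\end{proof}

\begin{Remark}{\em
The \emph{Gr\"obner complexity} of $A$ is the largest type in the universal Gr\"obner bases of the matrices $A^{(r)}$. Hemmecke and Nairn \cite{HN} proved that it equals $g(A)$ whenever the universal Gr\"obner basis and the Graver basis of $A$ coincide. This is the case for the unimodular matrix $A_{p,q}$. So Theorem~\ref{graver} also gives the Gr\"obner complexity of three-way tables, and Theorem~\ref{markov} separates it from the Markov complexity.}
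\end{Remark}

Two problems remain open.

\begin{Question}
Does $m(A_{p,p})^{2/p^2}/p$ converge, and what is its limit?
\end{Question}

By Theorem~\ref{markov} its upper limit is less than $2$, whereas for the Graver complexity the limit is $2$.

The bound on $q/p$ cannot be dropped from Theorem~\ref{matchings}. For $w_{aj}=(a-j)^2$, the shifts $a\mapsto a+i$ are optimal matchings, and they become equidistributed as $q/p\to\infty$. This suggests that the gap may close for long tables.

\begin{Question}
Is $m(A_{p,q})=(2p)^{pq/2}e^{o(pq)}$ when both $p$ and $q/p$ tend to infinity?
\end{Question}

\end{document}
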